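\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{ytableau}
\ytableausetup{boxsize=1.5em,centertableaux}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\wor}{\mathrm{w}}
\newcommand{\mon}{\mathrm{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\begin{center}
{\Large Structure constants for $K$-theory of Grassmannians from one relation}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Littlewood--Richardson rule describes both the product of two Schur
functions and the expansion of a skew Schur function. Li, Morse and Shields
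gave the $K$-theoretic form of the second statement: the generating function
for reverse plane partitions of a skew shape expands into dual stable
Grothendieck polynomials, with coefficients that count Yamanouchi set-valued
tableaux up to sign. We give a short proof from the definitions. It rests on
one relation among alternants. Read as a rewriting rule, the relation produces
reverse plane partitions. Read as a vanishing statement, it cancels the
tableaux that are not Yamanouchi. No insertion algorithm, crystal, Schur
expansion or duality theorem is used. Buch's product rule and the duality
theorem of Lam and Pylyavskyy follow as by-products.
\end{abstract}

\section{Introduction}

Schur functions represent the Schubert classes in the cohomology ring of a
Grassmannian. The structure constants of this ring can therefore be read from
either of the expansions
\[
s_\lambda\, s_\mu=\sum_\nu C_{\lambda\mu}^\nu\, s_\nu\,,
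\qquad
s_{\nu/\lambda}=\sum_\mu C_{\lambda\mu}^\nu\, s_\mu\,.
\]
By the Littlewood--Richardson rule, $C_{\lambda\mu}^\nu$ counts tableaux that
satisfy a Yamanouchi condition. Stembridge~\cite{Ste02} gave a very short
proof, in which an alternant is multiplied by a Schur function and the
unwanted tableaux cancel under the involutions of Bender and
Knuth~\cite{BK72}.

In $K$-theory, the place of the Schur functions is taken by the stable
Grothendieck polynomials $G_\lambda$~\cite{LS83,FK94}. Buch~\cite{Buc02a}
wrote them as sums over set-valued tableaux and showed that the coefficients
in
\begin{equation}\label{eq:product}
G_\lambda\, G_\mu=\sum_\nu c_{\lambda\mu}^\nu\, G_\nu
\end{equation}
are signed counts of Yamanouchi set-valued tableaux. The skew expansion
involves a second family, the generating functions $g_{\nu/\lambda}$ for
reverse plane partitions, which was introduced by Lam and
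Pylyavskyy~\cite{LP07}. The main theorem of Li, Morse and
Shields~\cite[Section~5]{LMS16} states that the same signed counts appear in
\begin{equation}\label{eq:skew}
g_{\nu/\lambda}=\sum_\mu c_{\lambda\mu}^\nu\, g_\mu\,.
\end{equation}

Their proof encodes reverse plane partitions as tabloids, obtains a Schur
expansion from a crystal (see also~\cite{Gal14}), and returns to the $g$-basis
by a formula of Lenart~\cite{Len00}. It ends with a bijection of Bandlow and
Morse~\cite{BM12} and a sign-reversing involution, and a statistic called the
inflated weight has to be followed through these maps. The shortest route to
\eqref{eq:skew} that we know in the literature is indirect. It starts from the
proof of \eqref{eq:product} by Ikeda and Shimazaki~\cite{IS14}, who extended
Stembridge's argument by constructing involutions on set-valued tableaux. One
then passes to \eqref{eq:skew} as in~\cite[Section~3.2]{LMS16}, using a Pieri
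rule and the duality between $\{G_\lambda\}$ and $\{g_\lambda\}$. These two
results have proofs of their own, either by way of insertion and Lenart's
formulas~\cite{LP07,Len00} or by way of commutation relations for Schur
operators~\cite{Yel19}.

We derive \eqref{eq:skew} from the single relation
\[
[x_{i+1}\,f]=[x_i\,x_{i+1}\,f]
\qquad\text{for $f$ symmetric in $x_i$ and $x_{i+1}$},
\]
where $[\,\cdot\,]$ is a weighted antisymmetrization of polynomials. Together
with the usual two-term recurrence for complete symmetric polynomials, the
relation builds reverse plane partitions one column at a time
(Proposition~\ref{prop:rpp}). This one induction takes the place of both
results needed above for the passage to \eqref{eq:skew}. The same relation
removes the non-Yamanouchi set-valued tableaux (Proposition~\ref{prop:svt}).
Comparing the two expansions gives the theorem, and every step is a finite
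identity between polynomials.

Several ideas are borrowed. The weight in $[\,\cdot\,]$ comes from the
bialternant formula for $G_\lambda$; see~\cite{IN13}. The relation is a form
of Buch's straightening law~\cite{Buc02b}. Iwao~\cite{Iwa20} used a fermionic
version of that law to obtain Pieri formulas, and the column move in
Proposition~\ref{prop:rpp} occurs both there and in the tabloid encoding
of~\cite{LMS16}. Proposition~\ref{prop:svt} is in substance the result
of~\cite{IS14}, and we follow Stembridge and Ikeda--Shimazaki in cancelling at
the first failure of the Yamanouchi condition. Our change to that part is to
replace the involutions by one geometric sum.

\section{Preliminaries}

Partitions are drawn in the French convention, and $(r,t)$ denotes the cell in
row $r$ from the bottom and column $t$ from the left. A \emph{composition} is
a sequence $\alpha=(\alpha_1,\alpha_2,\ldots)$ of non-negative integers with
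finite sum $|\alpha|$. We write
$\bx^\alpha=x_1^{\alpha_1}x_2^{\alpha_2}\cdots$.

The \emph{weight} $\wt(w)$ of a word $w$ is the composition whose $i$th part
is the number of letters $i$ in $w$. For a partition $\lambda$, the word $w$
is \emph{$\lambda$-Yamanouchi} if $\lambda+\wt(v)$ is a partition for every
suffix $v$ of $w$. In other words, if we start from $\lambda$, read $w$
backwards, and add a cell to row $i$ for each letter $i$, then we have a
partition at every step.

Let $h_k(x_1,\ldots,x_j)$ be the sum of all monomials of degree $k$ in
$x_1,\ldots,x_j$. It equals $1$ if $k=0$, and $0$ if $j=0<k$. For $j,k\ge1$,
\begin{equation}\label{eq:h}
h_k(x_1,\ldots,x_j)=h_k(x_1,\ldots,x_{j-1})+x_j\,h_{k-1}(x_1,\ldots,x_j)\,.
\end{equation}
We call a polynomial \emph{$i$-symmetric} if it is unchanged when $x_i$ and
$x_{i+1}$ are exchanged.

\section{$K$-theoretic generating functions}

\subsection{Set-valued tableaux}

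A \emph{set-valued tableau} $S$ of shape $\mu$ places a finite non-empty set
of positive integers, called letters, in each cell of $\mu$. The largest
letter of a cell must be at most the smallest letter of the cell to its right,
and less than the smallest letter of the cell above it. The \emph{column word}
$\wor(S)$ lists the columns from left to right, each column from top to
bottom, and each cell in increasing order. We set $\wt(S)=\wt(\wor(S))$, and
we call $S$ \emph{column $\lambda$-Yamanouchi} if $\wor(S)$ is
$\lambda$-Yamanouchi. The \emph{stable Grothendieck polynomial} is the sum
\[
G_\mu=\sum_{S}\mon(S)\,,
\qquad\text{where}\quad
\mon(S)=(-1)^{|\wt(S)|-|\mu|}\,\bx^{\wt(S)}\,,
\]
over all set-valued tableaux of shape $\mu$.

We do not assume \eqref{eq:product}. The numbers $c_{\lambda\mu}^\nu$ are
instead defined by the combinatorial rule.

\begin{definition}
Let $c_{\lambda\mu}^\nu$ be $(-1)^{|\nu|-|\lambda|-|\mu|}$ times the number of
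column $\lambda$-Yamanouchi set-valued tableaux with shape $\mu$ and weight
$\nu-\lambda$.
\end{definition}

\begin{example}
The tableau
\[
S=\begin{ytableau}23&4\\1&12&3\end{ytableau}
\qquad\text{has}\qquad \wor(S)=2314123\,.
\]
It is column $(2,1)$-Yamanouchi and contributes $+1$ to
$c_{(2,1),(3,2)}^{(4,3,2,1)}$.
\end{example}

\subsection{Reverse plane partitions}

A \emph{reverse plane partition} of shape $\nu/\lambda$ has one positive
integer in each cell, and its entries weakly increase along rows and up
columns. Its \emph{weight} is the composition whose $i$th part is the number
of columns containing $i$. Let $r_{\nu/\lambda,\alpha}$ be the number of
reverse plane partitions of shape $\nu/\lambda$ and weight
$\alpha=(\alpha_1,\ldots,\alpha_\ell)$. Grouping the cells by their entries
shows that $r_{\nu/\lambda,\alpha}$ is the number of chains of partitions
\begin{equation}\label{eq:chain}
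\lambda=\nu^0\subseteq\nu^1\subseteq\cdots\subseteq\nu^\ell=\nu
\qquad\text{in which $\nu^i/\nu^{i-1}$ meets exactly $\alpha_i$ columns.}
\end{equation}
In variables $\by=(y_1,y_2,\ldots)$, the \emph{dual stable Grothendieck
polynomials} are
\[
g_{\nu/\lambda}=\sum_\alpha r_{\nu/\lambda,\alpha}\,\by^\alpha
\qquad\text{and}\qquad g_\mu=g_{\mu/\emptyset}\,.
\]
The terms of highest degree in $g_\mu$ come from the semi-standard tableaux
and add up to $s_\mu$. Hence the $g_\mu$ are linearly independent.

\section{Alternants}\label{sec:alt}

Fix $n\ge1$. In this section, polynomials lie in $\mathbb Z[x_1,\ldots,x_n]$,
partitions have at most $n$ rows, and set-valued tableaux have letters at most
$n$. Accordingly, $G_\mu$ and $h_k$ are taken in the variables
$x_1,\ldots,x_n$. For a composition $\alpha$ of any length, set
$h_\alpha=h_{\alpha_1}h_{\alpha_2}\cdots$.

\subsection{A relation among alternants}

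\begin{definition}
The \emph{alternant} of a polynomial $f$ is
\[
[f]=\sum_{\sigma\in \mathfrak S_n}\mathrm{sgn}(\sigma)\,\sigma(\rho f)\,,
\qquad\text{where}\quad
\rho=\prod_{j=1}^n x_j^{\,n-j}(1-x_j)^{j-1}
\]
and $\sigma$ acts by permuting the variables.
\end{definition}

The map $f\mapsto[f]$ is linear, and $[qf]=q\,[f]$ when $q$ is symmetric. For
a partition $\nu$, the part of lowest degree in $[\bx^\nu]$ is
$\det\bigl(x_i^{\nu_j+n-j}\bigr)$. These determinants are non-zero and no two
share a monomial, so the alternants $[\bx^\nu]$ are linearly independent. In
particular, $[1]\neq0$.

\begin{lemma}\label{lem:rel}
If $1\le i<n$ and $f$ is $i$-symmetric, then $[x_{i+1}(1-x_i)f]=0$. That is,
$[x_{i+1}f]=[x_ix_{i+1}f]$.
\end{lemma}

\begin{proof}
Each of the variables $z=x_i$ and $z=x_{i+1}$ enters $\rho\,x_{i+1}(1-x_i)$
through the factor $z^{n-i}(1-z)^i$. Thus $\rho\,x_{i+1}(1-x_i)f$ is
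$i$-symmetric, and its antisymmetrization is zero.
\end{proof}

\subsection{Alternants to reverse plane partitions}

We first use Lemma~\ref{lem:rel} as a rewriting rule.

\begin{prop}\label{prop:rpp}
For any partition $\lambda$ and composition $\alpha$,
\[
h_\alpha\,[\bx^\lambda]
=\sum_{\nu\supseteq\lambda} r_{\nu/\lambda,\alpha}\,[\bx^\nu]\,.
\]
\end{prop}

\begin{proof}
For $0\le j\le n$ and $k\ge0$, let $N(\lambda,j,k)$ be the finite set of
partitions $\nu\supseteq\lambda$ such that $\nu/\lambda$ lies in rows
$1,\ldots,j$ and meets exactly $k$ columns. We claim that, for every
$\lambda$,
\begin{equation}\label{eq:pieri}
[\bx^\lambda\, h_k(x_1,\ldots,x_j)]=\sum_{\nu\in N(\lambda,j,k)}[\bx^\nu]\,.
\end{equation}
When $j=n$, the left side is $h_k\,[\bx^\lambda]$. Applying this case with
$k=\alpha_1,\alpha_2,\ldots$ in turn produces the chains \eqref{eq:chain}, so
the claim implies the proposition.

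The claim is clear if $j=0$ or $k=0$, and otherwise we use induction on $j+k$.
Let $p$ be the least index with $\lambda_p=\lambda_j$, and let $\lambda^+$ be
the partition obtained from $\lambda$ by adding a cell to each of the rows
$p,\ldots,j$. The polynomial $f=\bx^\lambda\, h_{k-1}(x_1,\ldots,x_j)$ is
symmetric in $x_p,\ldots,x_j$. Lemma~\ref{lem:rel}, used for $i=j-1,\ldots,p$,
gives
\[
[x_jf]=[x_{j-1}x_jf]=\cdots=[x_p\cdots x_jf]\,.
\]
Hence, by \eqref{eq:h},
\[
[\bx^\lambda\, h_k(x_1,\ldots,x_j)]
=[\bx^\lambda\, h_k(x_1,\ldots,x_{j-1})]
+[\bx^{\lambda^+} h_{k-1}(x_1,\ldots,x_j)]\,.
\]
The right side of \eqref{eq:pieri} obeys the same recurrence. Indeed, a shape
$\nu/\lambda$ lying in rows $1,\ldots,j$ meets row $j$ exactly when
$\nu\supseteq\lambda^+$, and in that case $\lambda^+/\lambda$ is an entire
column of $\nu/\lambda$. Therefore
$N(\lambda,j,k)=N(\lambda,j-1,k)\sqcup N(\lambda^+,j,k-1)$.
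\end{proof}

\subsection{Alternants to set-valued tableaux}

To use Lemma~\ref{lem:rel} as a vanishing statement, we collect the tableaux
that differ only in two consecutive letters.

\begin{definition}
Fix $1\le i<n$. A cell of a set-valued tableau is \emph{active} if it contains
$i$ or $i+1$, and \emph{free} if it is the only active cell in its column. Two
set-valued tableaux of the same shape are \emph{$i$-equivalent} if they have
the same active cells and agree in all letters other than $i$ and $i+1$.
\end{definition}

\begin{lemma}\label{lem:two}
Let $\mathcal C$ be an $i$-equivalence class.
\begin{enumerate}
\item[\rm(a)] The sum of $\mon(S)$ over $S\in\mathcal C$ is $i$-symmetric.
\item[\rm(b)] If $c$ is a free cell in the last column, then the sum of
$\mon(S)$ over those $S\in\mathcal C$ with $i+1$ in $c$ equals
$x_{i+1}(1-x_i)f$ for some $i$-symmetric $f$.
\end{enumerate}
\end{lemma}

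\begin{proof}
A member of $\mathcal C$ is a choice of a non-empty subset of $\{i,i+1\}$ in
each active cell. Any other letter compares with $i$ as it does with $i+1$, so
there are only two constraints. In a row, no cell containing $i+1$ may lie
strictly left of a cell containing $i$. In a column with two active cells,
necessarily of the form $(r,t)$ and $(r+1,t)$, the choices $\{i\}$ and
$\{i+1\}$ are forced.

The forced choices do not restrict the free cells. For if $s<t$ and $(r,s)$ is
active, then the letters of $(r+1,s)$ are greater than $i$ and at most $i+1$,
so $(r,s)$ is not free. Likewise, if $s>t$ and $(r+1,s)$ is active, then the
letters of $(r,s)$ are at least $i$ and less than $i+1$, so $(r+1,s)$ is not
free.

Put $u=x_i$ and $v=x_{i+1}$. Up to sign, the sum over $\mathcal C$ is
therefore an $i$-symmetric monomial times one factor for each row with free
cells. In that factor, the choices $\{i\}$, $\{i+1\}$ and $\{i,i+1\}$ count
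$u$, $v$ and $-uv$. Consider a row with $m\ge1$ free cells. Suppose that the
last of them contains $i+1$, and that the $k$th is the first to do so. Then
the earlier ones receive $\{i\}$, the later ones receive $\{i+1\}$, and the
$k$th may or may not contain $i$. These choices add up to
\begin{equation}\label{eq:row}
\sum_{k=1}^m u^{k-1}(1-u)\,v^{m-k+1}=v(1-u)\,h_{m-1}(u,v)\,.
\end{equation}
The only other choice contributes $u^m$, so the whole factor is
$h_m(u,v)-uv\,h_{m-1}(u,v)$. This proves (a). In (b), the factor for the row
of $c$ is replaced by \eqref{eq:row}.
\end{proof}

\begin{prop}\label{prop:svt}
For any partitions $\lambda$ and $\mu$,
\[
G_\mu\,[\bx^\lambda]=\sum_\nu c_{\lambda\mu}^\nu\,[\bx^\nu]\,.
\]
In particular, $G_\mu\,[1]=[\bx^\mu]$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:two}(a), $G_\mu$ is symmetric. Hence
$G_\mu\,[\bx^\lambda]=\sum_S[\bx^\lambda\,\mon(S)]$, summed over the
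set-valued tableaux of shape $\mu$. The column $\lambda$-Yamanouchi tableaux
contribute $\sum_\nu c_{\lambda\mu}^\nu[\bx^\nu]$, and we show that the others
contribute zero.

Let $S$ be one of the others. Read $\wor(S)$ backwards, adding cells to
$\lambda$, and stop at the first letter that fails to give a partition. Say
that it is the letter $i+1$ in the cell $c$ of column $t$. Write $S=S'S''$,
where $S'$ consists of the first $t$ columns, and let $\beta$ be the partition
$\lambda+\wt(S'')$. A letter occurs at most once in a column. So just before
the failure, row $i+1$ has length $\beta_{i+1}$, while row $i$ has length
$\beta_i+1$ if $i$ occurs below $c$ in column $t$, and length $\beta_i$ if
not. The failure means that the two lengths are equal. Since
$\beta_i\ge\beta_{i+1}$, we conclude that $\beta_i=\beta_{i+1}$ and that $c$
is free.

Let the \emph{block} of $S$ consist of all fillings $T'S''$ in which $T'$ is
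$i$-equivalent to $S'$ and has $i+1$ in $c$. Column $t$ of $T'$ can differ
from that of $S'$ only by the presence or absence of $i$ in $c$. Thus $T'S''$
is a set-valued tableau, and its word, read backwards, agrees with that of $S$
up to and including the failing letter. It therefore has the same block as
$S$, so the blocks partition the tableaux that are not column
$\lambda$-Yamanouchi. By Lemma~\ref{lem:two}(b), the block of $S$ contributes
$\pm[x_{i+1}(1-x_i)\,\bx^\beta f]$ with $\bx^\beta f$ an $i$-symmetric
polynomial. This is zero by Lemma~\ref{lem:rel}.

Finally, take $\lambda=\emptyset$. The tableau $T_\mu$ with $\{r\}$ in every
cell of row $r$ is column $\emptyset$-Yamanouchi, and it is the only such
tableau of shape $\mu$. Indeed, suppose that such a tableau agrees with
$T_\mu$ below row $r$. In the backward reading, the largest letter of row $r$
is preceded only by letters from lower rows, so it is at most $r$. As columns
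increase strictly, row $r$ also agrees with $T_\mu$. Hence
$G_\mu\,[1]=[\bx^\mu]$.
\end{proof}

\begin{example}
For $n=2$, $\lambda=(1)$ and $\mu=(3)$, the tableaux that are not column
$\lambda$-Yamanouchi are
\[
\begin{ytableau}1&2&2\end{ytableau}\qquad
\begin{ytableau}1&12&2\end{ytableau}\qquad
\begin{ytableau}2&2&2\end{ytableau}\qquad
\begin{ytableau}12&2&2\end{ytableau}\;.
\]
All four fail in the middle cell. They form one block, which contributes
$[x_2(1-x_1)\cdot x_1x_2(x_1+x_2)]=0$.
\end{example}

\section{Alternant approach to the $K$-theoretic LR rule}

It remains to compare the two propositions.

\begin{theorem}[\cite{LMS16}]\label{thm:main}
For partitions $\lambda\subseteq\nu$,
\[
g_{\nu/\lambda}=\sum_\mu c_{\lambda\mu}^\nu\,g_\mu\,.
\]
That is, the coefficient of $g_\mu$ has sign $(-1)^{|\nu|-|\lambda|-|\mu|}$,
and its absolute value counts the column $\lambda$-Yamanouchi set-valued
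tableaux with shape $\mu$ and weight $\nu-\lambda$.
\end{theorem}

\begin{proof}
Choose $n$ so that $\nu$ has at most $n$ rows, and use the conventions of
Section~\ref{sec:alt}. No $\mu$ is lost by doing so, because a tableau of
weight $\nu-\lambda$ has letters at most $n$ and hence at most $n$ rows.
Propositions~\ref{prop:rpp} and~\ref{prop:svt}, applied to the empty
partition, give
$h_\alpha\,[1]=\sum_\mu r_{\mu,\alpha}\,[\bx^\mu]
=\sum_\mu r_{\mu,\alpha}\,G_\mu\,[1]$.
Dividing by $[1]$,
\begin{equation}\label{eq:hG}
h_\alpha=\sum_\mu r_{\mu,\alpha}\,G_\mu\,.
\end{equation}
Multiply \eqref{eq:hG} by $[\bx^\lambda]$, and expand the left side by
Proposition~\ref{prop:rpp} and the right side by Proposition~\ref{prop:svt}.
The coefficients of $[\bx^\nu]$ give
\[
r_{\nu/\lambda,\alpha}=\sum_\mu c_{\lambda\mu}^\nu\,r_{\mu,\alpha}
\]
for every composition $\alpha$. Now multiply by $\by^\alpha$ and sum over
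$\alpha$.
\end{proof}

The same identities contain Buch's rule and the Cauchy identity that expresses
the duality of the two families.

\begin{cor}[\cite{Buc02a,LP07}]
We have
\[
G_\lambda\,G_\mu=\sum_\nu c_{\lambda\mu}^\nu\,G_\nu
\qquad\text{and}\qquad
\prod_{i,j}\frac1{1-x_iy_j}=\sum_\mu G_\mu(\bx)\,g_\mu(\by)\,.
\]
\end{cor}

\begin{proof}
It suffices to work in $x_1,\ldots,x_n$ for all large $n$, where the
polynomials $G$ indexed by partitions with more than $n$ rows vanish. For the
first identity, divide the expansion in Proposition~\ref{prop:svt} by $[1]$.
For the second, multiply \eqref{eq:hG} by $\by^\alpha$ and sum over $\alpha$.
\end{proof}

\end{document}
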